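\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{Global regularity for the Korteweg system in two dimensions with large initial data and general viscosity coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier-Stokes-Korteweg system on the two-dimensional torus. The known theorems of global regularity for arbitrary data tie the viscosity to the capillarity by exact algebraic relations, which exclude constant viscosities. We prove global regularity for all smooth data with positive density, with no such relation and with no monotonicity of the pressure, under growth conditions on the capillarity coefficient at vacuum and at infinity. A typical case is that of constant viscosities with $\kappa(\rho)=\kappa_0+\e\rho^{-2}$, where $\e>0$ is arbitrary. For positive times the bounds depend only on the mass and the energy, and they are uniform as $t\to\infty$. Consequently every initial datum of finite energy generates a global solution which is smooth for $t>0$. For the classical system with constant coefficients, we deduce that a solution can only break down by reaching the vacuum.
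\end{abstract}

\section{Introduction}
A viscous barotropic fluid with internal capillarity, in the sense of Korteweg and of Dunn and Serrin \cite{DS}, has a density $\rho>0$ and a velocity $u$ which obey:
\begin{equation}
\begin{cases}
\p_{t}\rho+\dv(\rho u)=0,\\
\p_{t}(\rho u)+\dv(\rho u\otimes u)-\dv(2\mu(\rho)Du)-\n(\lambda(\rho)\dv u)+\n P(\rho)=\dv K.
\end{cases}
\label{NSK}
\end{equation}
Here $Du$ is the symmetric part of $\n u$, $P$ is the pressure, and the capillary force is:
$$
\dv K=\n\Big(\rho\kappa(\rho)\D\rho+\frac12\big(\kappa(\rho)+\rho\kappa'(\rho)\big)|\n\rho|^{2}\Big)-\dv\big(\kappa(\rho)\n\rho\otimes\n\rho\big).
$$
We work on $\T^2=\R^2/\mathbb Z^2$, where the physical conditions on the viscosities are $\mu>0$ and $\mu+\lambda\geq0$. Our question is whether viscosity and capillarity keep large solutions smooth. For data without symmetry, positive answers are known for two families of coefficients, both of which are studied by Haspot in \cite{H}.
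\begin{itemize}
\item The first is $\kappa=0$, $\mu$ constant and $\lambda(\rho)=\rho^\beta$. Vaigant and Kazhikhov \cite{VK} treated $\beta>3$, and \cite{H} is concerned with $\beta>2$. The range was extended to $\beta>4/3$ in \cite{HL}, and recently to $\beta>1$ in \cite{FJLL} and to $\beta=1$ in \cite{FHL,LLY}.
\item The second consists of the capillary fluids for which:
\begin{equation}
\mu=\mu_0\rho^\alpha,\qquad\lambda=2(\alpha-1)\mu_0\rho^\alpha,\qquad\kappa=\e^2\alpha^2\rho^{2\alpha-3},\qquad0<\e\leq\mu_0.
\label{BD}
\end{equation}
An effective velocity then turns the mass equation into a parabolic equation. For $\alpha=1$ and $\e=\mu_0$, this is used in \cite{H} with friction and with a smallness condition. Arbitrary data were reached in this case by Huang, Meng and Zhang \cite{HMZ}, see also \cite{HGL,GHL}. In dimension two, Gu, Huang, Meng and Zhou \cite{GHMZ} cover $\frac{\sqrt5-1}2<\alpha<1$ when $\e/\mu_0$ is close enough to $1$, see also \cite{HLZ,HM}. They leave open the dispersive regime $\e>\mu_0$ and the endpoint $\alpha=\frac12$.
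\end{itemize}

Much less is known for capillary fluids outside of (\ref{BD}), and in particular for constant viscosities. Strong solutions exist for short times or for small data \cite{HaLi,DD,Ko}, and in the whole space for large capillarity \cite{Song}. In dimension two, Danchin and Desjardins \cite{DD} obtain global weak solutions of small energy, provided that $\rho$ and $1/\rho$ remain bounded. Haspot \cite{H2} dispenses with these bounds for capillarity coefficients which are singular at the vacuum, such as $\rho^{-2}$ or suitable approximations of a constant. His solutions are weak and their energy is small. The purpose of this paper is to prove that, for a large class of capillarities singular at the vacuum, no smallness is needed and the solutions are smooth.

It is convenient to set:
$$
\nu=2\mu+\lambda,\qquad h=\rho\sqrt{\kappa},\qquad A(\rho)=\int_1^\rho\sqrt{\kappa(s)}\,ds,\qquad\Pi(\rho)=\rho\int_1^\rho\frac{P(s)}{s^2}\,ds.
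$$
Then $\n A=h\n\log\rho$, $\n P=\rho\n\Pi'(\rho)$, and:
\begin{equation}
K=\Big(h\D A+\frac12|\n A|^2\Big)I-\n A\otimes\n A,\qquad\dv K=\rho\n(\sqrt\kappa\,\D A).
\label{K}
\end{equation}
The energy is:
$$
E=\int_{\T^2}\Big(\frac12\rho|u|^2+\frac12|\n A|^2+\Pi(\rho)\Big)dx.
$$
In dimension two its first two terms are invariant under the scaling $(\rho,u)\mapsto(\rho,lu)(l^2t,lx)$. The problem is therefore critical, like the incompressible Navier-Stokes equations in the plane. The difficulty is that the energy bounds neither $\rho$ nor $1/\rho$, while all the coefficients of the system degenerate with these quantities.

Our proof rests on two facts. First, when $h$ is bounded from below, the energy controls $\log\rho$ in $H^1$. Every power of $\rho$ is then a Muckenhoupt weight with uniform constants, so that the density behaves like a constant in the elliptic and interpolation inequalities. Second, one can build a functional of the size of $\int(\rho|\n u|^2+|\D A|^2)$ whose growth is driven by the viscous dissipation alone. The sup norm of the density enters through a single factor, which is small enough to be handled by a logarithmic inequality.

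\subsection{Results}
The functions $\mu,\lambda,\kappa,P$ are smooth on $(0,\infty)$, with $\mu>0$, $\kappa>0$ and $\mu+\lambda\geq0$. In particular $\nu\geq\mu$. We assume that for some $C_0\geq1$ and all $\rho>0$:
\begin{itemize}
\item[(H1)] $|\rho f'|+|\rho^2f''|\leq C_0f$ for $f=\mu,\nu,\kappa$, and $C_0^{-1}\leq\mu(1)\leq\nu(1)\leq C_0$.
\item[(H2)] $|P'|\leq C_0(\rho^{C_0}+\rho^{-C_0})$, with $P\leq C_0$ on $(0,1]$ and $P\geq-C_0$ on $[1,\infty)$.
\item[(H3)] $h\geq C_0^{-1}$ and $\displaystyle\rho+\frac{\nu^2}{h^2}\leq C_0\,\mu^2(1+|A|)$.
\end{itemize}
The first two conditions only ask for a power-like behavior. They allow $P=\rho^\gamma$ for all $\gamma\geq1$, as well as the non-monotone pressures used for phase transitions. The third one is a lower bound on the capillarity near $0$ and near $\infty$. None of them restricts the coefficients on a compact range of densities.

\begin{theorem}
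\label{theo1}
Assume (H1)--(H3), and let $\rho_0,u_0\in C^\infty(\T^2)$ with $\rho_0>0$. Then (\ref{NSK}) has a unique smooth solution on $[0,\infty)\times\T^2$ with these initial data and with positive density. It has the following properties.
\begin{enumerate}
\item There is a constant $C$, depending only on the coefficients, the mass and the initial energy, such that for all $t>0$:
\begin{equation}
\|\log\rho(t)\|_{L^\infty}^2\leq C\log\Big(2+\frac1t\Big),\qquad\|\rho(t)\|_{H^2}+\|u(t)\|_{H^1}\leq\Big(2+\frac1t\Big)^C.
\label{universal}
\end{equation}
For $\tau>0$, each derivative of $(\rho,u)$ is bounded on $[\tau,\infty)\times\T^2$ in terms of the same quantities, of its order and of $\tau$.
\item As $t\to\infty$, $u(t)$ converges in $C^\infty$ to the constant $\int\rho_0u_0/\int\rho_0$, and every limit point of $\rho(t)$ in $C^\infty$ satisfies $\sqrt\kappa\,\D A-\Pi'(\rho)=\mathrm{const}$. If $P'\geq0$, then $\rho(t)\to\int\rho_0$ in $C^\infty$.
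\end{enumerate}
\end{theorem}

\begin{remark}
The assumptions (H1) and (H3) hold in the following cases, for all positive $\mu_0,\kappa_0,\e$.
\begin{itemize}
\item Constant viscosities, with $\kappa=\kappa_0+\e\rho^{-k}$ and $k\geq2$. One may also take $\kappa$ exactly constant for $\rho\geq\e$ and equal to $\rho^{-2}$ near $0$. With the same capillarities, one may take $\mu=\mu_0$ and $\lambda=\rho^\beta$ for $0\leq\beta\leq\frac32$.
\item $\mu=\mu_0\sqrt\rho$, $\lambda=\lambda_0\sqrt\rho$ with $\lambda_0\geq-\mu_0$, and $\kappa=\kappa_0\rho^{-2}$. This contains the endpoint $\alpha=\frac12$ of (\ref{BD}), including the whole dispersive regime.
\item The shallow-water viscosity $\mu=\mu_0\rho$, $\lambda=0$, with $\kappa=\kappa_0+\e\rho^{-4}$.
\item Any viscosities satisfying (H1), with $\kappa=\kappa_0+\e(\rho^k+\rho^{-k})$ and $k$ large enough.
\end{itemize}
To our knowledge, this is the first theorem of global regularity for arbitrary data in several dimensions in which the capillarity is not determined by the viscosity.
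\end{remark}

Since (\ref{universal}) only involves the energy, we can start from the energy space.

\begin{theorem}
\label{theo2}
Assume (H1)--(H3). Let $\rho_0>0$ almost everywhere, with $A(\rho_0)\in H^1(\T^2)$ and $\sqrt{\rho_0}\,u_0\in L^2(\T^2)$. Then (\ref{NSK}) has a solution which is smooth on $(0,\infty)\times\T^2$, has positive density, satisfies the properties 1 and 2 of theorem \ref{theo1}, and verifies:
$$
A(\rho(t))\to A(\rho_0)\ \mbox{ in }H^1,\qquad\sqrt{\rho}\,u(t)\to\sqrt{\rho_0}\,u_0\ \mbox{ in }L^2\qquad\mbox{as }t\to0.
$$
\end{theorem}
The initial density need not be bounded from above or away from zero, but it acquires both bounds instantly. We next give two consequences for coefficients which are not singular at the vacuum.

\begin{corollary}
\label{cor1}
Assume (H1)--(H3) only for $\rho\geq1$. If a smooth solution with positive density has a finite maximal time of existence $T^*$, then $\liminf_{t\to T^*}\min_x\rho(t,x)=0$.
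\end{corollary}
This applies to the classical system with constant $\mu,\lambda,\kappa$. It also applies to $\mu=\mu_0\rho$, $\lambda=0$ with $\kappa=\kappa_0$ or $\kappa=\kappa_0/\rho$, whatever the values of $\mu_0$ and $\kappa_0$. A criterion in terms of the vacuum was obtained in \cite{H3} for special coefficients.

\begin{corollary}
\label{cor2}
Let $\mu>0$ and $\lambda\geq-\mu$ be constants, let $P$ be smooth and let $B>0$. There is a constant $C_1$ with the following property. If $\kappa$ is constant, and if the smooth data satisfy $\int\rho_0=1$, $\frac12\leq\rho_0\leq2$ and:
$$
\|u_0\|_{L^2}^2+\kappa\|\n\rho_0\|_{L^2}^2\leq B,\qquad\kappa\geq C_1\log\big(2+\|u_0\|_{H^1}+\|\rho_0\|_{H^2}\big),
$$
then the smooth solution of (\ref{NSK}) is global.
\end{corollary}
The result of \cite{Song} for large $\kappa$ uses dispersive decay, which is not available on the torus.

\begin{remark}
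We do not decide whether vacuum can appear when $\kappa$ is constant down to $\rho=0$, and we do not claim uniqueness in theorem \ref{theo2}. Among powers of $\rho$, the behavior $\kappa\sim\rho^{-2}$ is the weakest singularity for which finite energy excludes open sets of vacuum. The coefficients treated in \cite{HMZ,GHMZ} lie on the other side of this threshold, so those theorems and ours are complementary.
\end{remark}

Section \ref{section2} contains auxiliary inequalities and the local theory, and section \ref{section3} the weighted inequalities. In section \ref{section4} we reduce theorem \ref{theo1} to an a priori estimate, which is proved in section \ref{section5}. Theorem \ref{theo2} and the corollaries are proved in sections \ref{section6} and \ref{section7}.

\subsubsection*{Notation}
Integrals without a domain are taken over $\T^2$. We write $\|\cdot\|_p$ for the $L^p(\T^2)$ norm and $\|\cdot\|=\|\cdot\|_2$. We set $\sigma=\log\rho$, $\n^\perp=(-\p_2,\p_1)$ and $\curl u=\p_1u_2-\p_2u_1$. The symbol $O(S)$ denotes a quantity bounded in absolute value by $CS$.

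\section{Auxiliary Assertions}
\label{section2}
For a square $Q$, let $g_Q$ be the mean of $g$ over $Q$. The first lemma collects the inequalities of Trudinger \cite{Tr}, of Brezis and Gallou\"et \cite{BG}, and of Gagliardo and Nirenberg.

\begin{lemma}
Let $g\in C^\infty(\T^2)$. If $\|\n g\|\leq M$, then for every $s>0$ and every square $Q$ of side at most $1$:
\begin{equation}
\frac1{|Q|}\int_Qe^{s|g-g_Q|}\leq C(s,M).
\label{trudinger}
\end{equation}
Moreover:
\begin{equation}
\Big\|g-\int g\Big\|_\infty^2\leq C(1+\|\n g\|^2)\log(2+\|\D g\|),
\label{BG}
\end{equation}
\begin{equation}
\|\n g\|_4^2\leq C\|\n g\|\,\|\D g\|,\qquad\|\n g\|_3\leq C\|g\|_{3/2}^{1/6}\|\n^2g\|_{3/2}^{5/6}.
\label{GN}
\end{equation}
\end{lemma}

Let $\M$ be the maximal operator over centered squares of side at most $1$. The next lemma is a pointwise interpolation inequality in the spirit of \cite{MS}.

\begin{lemma}
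\label{pointwise}
For $g\in C^\infty(\T^2)$ we have $|\n g|^2\leq C\|\n g\|\,\M(|\n^2g|)$ at every point.
\end{lemma}
{\bf Proof:} Fix $x$, and set $b=\M(|\n^2g|)(x)$. Let $Q$ be the square of center $x$ and side $r\leq1$. Summing the Poincar\'e inequality over concentric dyadic squares gives $|\n g(x)-(\n g)_Q|\leq Crb$. Also $|(\n g)_Q|\leq\|\n g\|/r$, and $(\n g)_Q=0$ if $r=1$. We take $r^2=\|\n g\|/b$ if $b>\|\n g\|$, and $r=1$ otherwise. \hfill$\Box$

\medskip
We also need the local theory, in a form which includes the smoothing effect.

\begin{proposition}
\label{local}
Let $\mu,\nu,\kappa$ be smooth and positive, and let $P$ be smooth. Smooth data with $\rho_0>0$ generate a unique maximal smooth solution with positive density, on an interval $[0,T^*)$. Suppose that $\|\sigma\|_{H^2}+\|u\|_{H^1}\leq B$ on $[t_0,t_1)\subset[0,T^*)$, and let $\tau>0$. Then each space-time derivative of $(\sigma,u)$ is bounded on $[t_0+\tau,t_1)$ in terms of its order, $B$, $\tau$ and the coefficients. In particular, if $T^*<\infty$, then $\|\sigma\|_{H^2}+\|u\|_{H^1}$ is unbounded on $[0,T^*)$.
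\end{proposition}
{\bf Proof:} With $v=\n\sigma$, the vector $V=(\sigma,v,u)$ solves:
$$
\begin{cases}
\p_t\sigma-\D\sigma=-\dv v-\dv u-u\cdot v,\\
\p_tv-\n^\perp\curl v+\n\dv u=-\n(u\cdot v),\\
\p_tu-\rho^{-1}(\nu\n\dv u+\mu\n^\perp\curl u)-\rho\kappa\n\dv v=\mathcal F(V,\n V),
\end{cases}
$$
where $\rho=e^\sigma$ and $\mathcal F$ is smooth. For bounded $\sigma$, all the right-hand sides are bounded by $C(1+|V|)(1+|\n V|+|V|^2)$. Conversely, for any solution of this system $v-\n\sigma$ solves the heat equation, so that the constraint $v=\n\sigma$ is propagated.

The principal coefficients depend only on $\sigma$. The eigenvalues of the principal symbol, divided by $|\xi|^2$, are $1$, $1$, $\mu/\rho$ and the two roots of:
\begin{equation}
z^2-\frac\nu\rho z+\rho\kappa=0.
\label{roots}
\end{equation}
They have positive real parts. The system is thus parabolic in the sense of Petrovskii, and local existence and uniqueness are classical \cite{Am,Ei}.

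Under the stated bound, $V$ is bounded in $H^1$, hence in every $L^r$ with $r<\infty$. Also $\p_t\sigma$ is bounded in $L^2$, so that $\sigma$ is uniformly H\"older continuous in $(t,x)$. The maximal $L^p$ estimate for parabolic systems \cite{So} therefore holds with a uniform constant on time intervals of length at most $1$. We apply it to $\chi V$, where $\chi(t)$ is a cut-off vanishing at the left end of the interval. At each time, for $4<p<\infty$ and any $\delta>0$, the $L^p$ norm of the right-hand side is at most:
$$
C(1+\|\chi\n V\|_{2p})\leq\delta\|\chi V\|_{W^{2,p}}+C_\delta.
$$
For small $\delta$ we get a bound for $\chi V$ in $W^{2,1}_p$. Then $\n V$ is H\"older continuous, and the Schauder estimates \cite{So} give all the higher derivatives. \hfill$\Box$

\section{Muckenhoupt weights and weighted inequalities}
\label{section3}
In this section $\rho$ is a smooth positive function on $\T^2$ such that:
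\begin{equation}
\int\rho=1,\qquad\|\n\sigma\|\leq M.
\label{rhoM}
\end{equation}
That such a density is a Muckenhoupt weight was noted by Haspot in \cite{H1}. We need this for all power-like functions of $\rho$, with uniform constants.

\begin{definition}
A weight is a function $f(\rho)$, where $f$ is positive and $C^1$ on $(0,\infty)$ and $\rho f'/f$ is bounded. We write $f(1)$ for its value at density $1$.
\end{definition}
Sums, products and real powers of weights are weights.

\begin{proposition}
\label{weights}
Assume (\ref{rhoM}). Let $f,f_0,f_1$ be weights, let $1<p<\infty$, and let $g$ be smooth, scalar or vector-valued. Then:
\begin{equation}
\|f\|_p\leq Cf(1),\qquad\|f^{-1}\|_p\leq Cf(1)^{-1},
\label{W0}
\end{equation}
\begin{equation}
\|f\M(|g|)\|_p+\|f\,\p_i\p_j\D^{-1}g\|_p\leq C\|fg\|_p.
\label{W1}
\end{equation}
Moreover, with $N=\|f_1\n g\|+\frac{f_1(1)}{f_0(1)}\|f_0g\|$, we have:
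\begin{equation}
\|\sqrt{f_0f_1}\,g\|_4^2\leq C\|f_0g\|\,N,\qquad\int f_0^2f_1^4|g|^6\leq C\|f_0g\|^2N^4.
\label{W2}
\end{equation}
The constants depend only on $M$, $p$ and the bounds for the logarithmic derivatives of the weights.
\end{proposition}
{\bf Proof:} Jensen's inequality gives $\int\sigma\leq0$, and (\ref{trudinger}) gives $1=\int e^\sigma\leq C\exp(\int\sigma)$. Thus $|\int\sigma|\leq C$. As $\log f$ is a Lipschitz function of $\sigma$, (\ref{trudinger}) implies (\ref{W0}). It also implies that for all $r,s>0$:
$$
\Big(\frac1{|Q|}\int_Qf^r\Big)^{1/r}\Big(\frac1{|Q|}\int_Qf^{-s}\Big)^{1/s}\leq C(r,s).
$$
This holds for squares of side at most $1$. It extends to larger squares by covering them with period cells.

With $(r,s)=(p,p')$, this is the Muckenhoupt condition for $f^p$. It implies the boundedness on $L^p(f^pdx)$ of the maximal operator \cite{Mu} and of Calder\'on-Zygmund operators \cite{CF}, which is (\ref{W1}). With $r=s=4$, it is the condition of Muckenhoupt and Wheeden \cite{MW} for the fractional integral of order one to map $L^{4/3}(f^{4/3}dx)$ into $L^4(f^4dx)$. These theorems pass to the torus, because the periodic kernels differ locally from the Euclidean ones by bounded functions, which are handled by (\ref{W0}).

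Since $|\varphi-\int\varphi|$ is dominated by the fractional integral of $|\n\varphi|$, we obtain:
$$
\|f\varphi\|_4\leq C\|f\n\varphi\|_{4/3}+\|f\|_4\|\varphi\|_1.
$$
We take $\varphi=|g|^{3/2}$ and $f=f_0^{1/2}f_1$. By H\"older's inequality and (\ref{W0}):
$$
\begin{aligned}
\Big(\int f_0^2f_1^4|g|^6\Big)^{1/4}&\leq C\|f_0g\|^{1/2}\|f_1\n g\|+\|f_0^{1/2}f_1\|_4\|f_0^{-3/2}\|_4\|f_0g\|^{3/2}\\
&\leq C\|f_0g\|^{1/2}N.
\end{aligned}
$$
This is the second inequality of (\ref{W2}). The first follows from $\int f_0^2f_1^2|g|^4\leq\|f_0g\|(\int f_0^2f_1^4|g|^6)^{1/2}$. \hfill$\Box$

\medskip
Let $D^\circ u=Du-\frac12(\dv u)I$. In dimension two:
$$
\D u=2\dv D^\circ u=\n\dv u+\n^\perp\curl u.
$$
Hence (\ref{W1}) gives, for every weight $f$:
\begin{equation}
\|f\n u\|\leq C\|fD^\circ u\|,\qquad\|f\n^2u\|\leq C\big(\|f\n\dv u\|+\|f\n\curl u\|\big).
\label{Korn}
\end{equation}

\section{Proof of theorem \ref{theo1}}
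\label{section4}
Let $\bar\rho=\int\rho_0$. The pair $(\rho/\bar\rho,u)$ solves (\ref{NSK}) with the coefficients $\mu(\bar\rho\,\cdot)/\bar\rho$, $\lambda(\bar\rho\,\cdot)/\bar\rho$, $P(\bar\rho\,\cdot)/\bar\rho$ and $\bar\rho\kappa(\bar\rho\,\cdot)$. These satisfy (H1)--(H3) with a new constant, which is locally bounded in $\bar\rho>0$. We may therefore assume that $\int\rho=1$.

Let $(\rho,u)$ be the maximal smooth solution. Multiplying the momentum equation by $u$ gives:
\begin{equation}
\frac{dE}{dt}+\int\big(2\mu|D^\circ u|^2+(\mu+\lambda)(\dv u)^2\big)=0.
\label{energy}
\end{equation}
From now on, unless otherwise stated, $c$ and $C$ are positive constants which depend only on $C_0$ and on an upper bound for $E(0)$. No upper bound on the size of $\kappa$ is involved.

By (H2) we have $\Pi\geq-C_0(1+\rho)$. Since $h\geq C_0^{-1}$, we deduce:
\begin{equation}
\|\sqrt\rho\,u\|+\|\n A\|+\|\n\sigma\|\leq C.
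\label{basic}
\end{equation}
Proposition \ref{weights} thus applies at each time, with uniform constants. In particular, (\ref{energy}) and (\ref{Korn}) give:
\begin{equation}
\int_0^{T^*}\!\!\int\mu|\n u|^2\,dx\,dt\leq C.
\label{diss}
\end{equation}
The main step is the following estimate, which is proved in the next section.

\begin{proposition}
\label{key}
Set $X(t)=6+\int(\rho|\n u|^2+|\D A|^2)$. Then for $0<t<T^*$:
$$
\|A(\rho(t))\|_\infty^2\leq C\log X(t),\qquad\log X(t)\leq C\min\Big\{\log X(0),\ \log\Big(2+\frac1t\Big)\Big\}.
$$
\end{proposition}

Let us deduce theorem \ref{theo1}. As $dA/d\sigma=h$, we have:
\begin{equation}
|\sigma|\leq\frac{|A|}{\inf h}.
\label{sigmaA}
\end{equation}
By proposition \ref{key}, $\sigma$ is bounded in $L^\infty$ on $[0,T^*)$. Then the bound on $X$ controls $\|\sigma\|_{H^2}+\|u\|_{H^1}$, and $T^*=\infty$ by proposition \ref{local}. The second term in the minimum gives (\ref{universal}), because the coefficients and their derivatives grow at most like powers of $\rho^{\pm1}$. Proposition \ref{local} then gives the bounds on the higher derivatives.

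We turn to the behavior for large times. The function $t\mapsto\|\n u(t)\|^2$ is integrable on $[1,\infty)$ and has a bounded derivative, so that it tends to $0$. As $\int\rho u$ is conserved, $u(t)$ tends in $L^2$ to the announced constant. By interpolation with the uniform bounds, the convergence holds in $C^\infty$, and $\p_tu\to0$ in $C^\infty$. The momentum equation and (\ref{K}) then show that every limit point of $\rho(t)$ satisfies:
$$
\sqrt\kappa\,\D A-\Pi'(\rho)=c_*
$$
for some constant $c_*$. At the extrema of such a density we get $-\Pi'(\min\rho)\leq c_*\leq-\Pi'(\max\rho)$. If $P'\geq0$, then $\Pi'$ is nondecreasing. Hence $\Pi'(\rho)\equiv-c_*$ and $\D A=0$, so that the limit is constant. \hfill$\Box$

\section{A priori estimates on the density and the velocity}
\label{section5}
We now prove proposition \ref{key}. We set $d=\dv u$, $\omega=\curl u$ and:
$$
a=\D A,\qquad m=\sqrt\kappa\,a,\qquad k=\frac{\rho\kappa'}{2\kappa},\qquad q=\frac{\n m}{\sqrt\kappa}=\n a+ka\n\sigma.
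$$
By (H1), $k$ and $dk/d\sigma$ are bounded. By (\ref{K}), $\dv K=\rho\n m=hq$. The system becomes:
\begin{equation}
\p_t\sigma=-d-u\cdot\n\sigma,\qquad\p_tA=h\,\p_t\sigma=-hd-u\cdot\n A,
\label{mass}
\end{equation}
\begin{equation}
\rho\,\p_tu=\nu\n d+\mu\n^\perp\omega+hq+F,
\label{mom}
\end{equation}
where $F=2Du\,\n\mu+d\,\n\lambda-\rho u\cdot\n u-\n P$.

We introduce:
$$
\theta=\Big(\frac\nu{h^2}+\frac\rho\mu\Big)^{-1},\qquad\Lambda(t)=1+\Big\|\frac\rho{\mu^2}+\frac{\nu^2}{\mu^2h^2}\Big\|_\infty.
$$
The weight $\theta$ plays the role of a diffusion coefficient for the density. Indeed, when $\nu$ is comparable to $\mu$, it has the size of the smallest real part of the roots of (\ref{roots}). The first two derivatives of $\log\theta$ with respect to $\sigma$ are bounded, $c\leq\theta(1)\leq C$, and:
\begin{equation}
\theta\leq\frac{h^2}\nu,\qquad\rho\theta\leq\mu,\qquad\frac{\rho\theta}h\leq\sqrt\rho,\qquad\frac1\theta\leq\Lambda\mu.
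\label{theta}
\end{equation}
The dissipative quantities are:
$$
W=1+\int\mu|\n u|^2,\qquad G_1=\int\big(\nu|\n d|^2+\mu|\n\omega|^2\big),\qquad G_2=\int\theta|q|^2,
$$
and $G=G_1+G_2$. By (\ref{Korn}) we have $\int\mu|\n^2u|^2\leq CG_1$. To measure the error terms, we set:
$$
R=\sqrt{WX},\qquad H=\sqrt G+R,\qquad S=\Lambda RH,\qquad\mathcal N=S+H\sqrt S.
$$
By Young's inequality, for every $\delta>0$:
\begin{equation}
\mathcal N\leq\delta G+C_\delta\Lambda^2WX.
\label{young}
\end{equation}

\subsection{Estimates for the nonlinear terms}
Let $b=\M(|\n^2A|)$. By lemma \ref{pointwise} and (\ref{basic}) we have $|\n A|^2\leq Cb$. Since $\n A=h\n\sigma$, $|dh/d\sigma|\leq Ch$ and $h\geq c$, it follows that:
\begin{equation}
|\n^2A|+|\n A|^2+h|\n\sigma|^2+h|\n^2\sigma|\leq Cb.
\label{b}
\end{equation}
The same bound holds for $|\n\sigma|^2+|\n^2\sigma|$. In particular:
\begin{equation}
|\n A||\n a|\leq|\n A||q|+Cb^2.
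\label{na}
\end{equation}
By (\ref{W1}), $\|fb\|_p\leq C\|fa\|_p$ for every weight $f$ and $1<p<\infty$. Thus $\|b\|\leq C\sqrt X$.

We apply the first inequality of (\ref{W2}) to $g=\n u$ and to $g=u$, with $f_0,f_1\in\{\sqrt\rho,\sqrt\mu\}$. We also apply it to $g=m$, with $f_0=\kappa^{-1/2}$ and $f_1=\sqrt{\theta/\kappa}$. In each case $f_1(1)/f_0(1)\leq C$. Using also (\ref{basic}) and (\ref{GN}), we obtain:
\begin{equation}
\begin{aligned}
\|\sqrt\mu\,\n u\|_4^2&\leq C\sqrt W\,H,&\qquad\|(\rho\mu)^{1/4}\n u\|_4^2+\|\theta^{1/4}b\|_4^2&\leq C\sqrt X\,H,\\
\|(\rho\mu)^{1/4}u\|_4^2&\leq C\sqrt W,&\qquad\|\sqrt\rho\,u\|_4^2+\|\n A\|_4^2&\leq C\sqrt X.
\end{aligned}
\label{L4}
\end{equation}

\begin{lemma}
\label{errors}
Each of the following quantities is at most $CS$:
$$
\begin{gathered}
J_1=\int\Big(\mu b+\frac{\nu^2}\mu|\n\sigma|^2+\frac{|\n A|^2}\theta\Big)|\n u|^2,\qquad J_2=\int\frac{\rho^2|u|^2|\n u|^2+|F|^2}\mu,\\
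J_3=\int b^2|\n u|,\qquad J_4=\int\rho\theta|u|^2b^2,\qquad J_5=\int\rho^2\mu|u|^6.
\end{gathered}
$$
\end{lemma}
{\bf Proof:} By (\ref{theta}) and (\ref{b}), the bracket in $J_1$ is at most $C\Lambda\mu b$. Hence:
$$
J_1\leq C\Lambda\|b\|\,\|\sqrt\mu\,\n u\|_4^2\leq CS.
$$
Next, since $\rho/\mu^2\leq\Lambda$:
$$
\int\frac{\rho^2}\mu|u|^2|\n u|^2\leq\Lambda\|(\rho\mu)^{1/4}u\|_4^2\,\|(\rho\mu)^{1/4}\n u\|_4^2\leq CS.
$$
We have $|F|\leq C\nu|\n\sigma||\n u|+\rho|u||\n u|+|\n P|$. By (H2) and (\ref{W0}):
$$
\int\frac{|\n P|^2}\mu\leq\Big\|\frac{\rho^2P'^2}\mu\Big\|\,\|\n\sigma\|_4^2\leq C\sqrt X\leq CS.
$$
This proves the bound for $J_2$. The last inequality of (\ref{theta}) gives:
$$
J_3\leq\sqrt\Lambda\,\|\sqrt\mu\,\n u\|\,\|\theta^{1/4}b\|_4^2\leq CS.
$$
The second one gives $\rho\theta\leq\sqrt{\rho\mu\theta}$, so that:
$$
J_4\leq\|(\rho\mu)^{1/4}u\|_4^2\,\|\theta^{1/4}b\|_4^2\leq CS.
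$$
Finally we use the second inequality of (\ref{W2}) with $g=u$, $f_0=\sqrt\rho$ and $f_1=(\rho\mu)^{1/4}$. As $\|f_1\n u\|^2\leq\sqrt{XW}=R$, we get $J_5\leq CR^2\leq CS$. \hfill$\Box$

\medskip
By the Cauchy-Schwarz inequality and lemma \ref{errors}, we also have:
\begin{equation}
\int|q||\n A||\n u|+\int\big(\nu|\n\sigma|+\rho|u|\big)|\n u||\n^2u|\leq CH\sqrt S.
\label{mixed}
\end{equation}

\subsection{Second a priori estimate for the velocity}
\begin{lemma}
\label{step1}
We have $\frac12X'+G_1\leq C\mathcal N$.
\end{lemma}
{\bf Proof:} Let $\Phi=\D u+(\n\sigma\cdot\n)u$. Integrating by parts and using the mass equation, we get:
$$
\frac12\frac d{dt}\int\rho|\n u|^2=-\int\rho\,\p_tu\cdot\Phi+\frac12\int\rho u\cdot\n|\n u|^2.
$$
The last integral is $O(\mathcal N)$ by (\ref{mixed}). In the first one we insert (\ref{mom}). Since $\|\sqrt\mu\,\Phi\|\leq C(H+\sqrt{J_1})$, the contribution of $F$ is $O(\mathcal N)$.

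For the viscous terms, we write $\D u=\n d+\n^\perp\omega$ and use (\ref{mixed}):
$$
\int(\nu\n d+\mu\n^\perp\omega)\cdot\Phi=G_1+\int(\mu+\nu)\n d\cdot\n^\perp\omega+O(\mathcal N).
$$
The remaining integral equals $-\int d\,\n(\mu+\nu)\cdot\n^\perp\omega$, which is $O(\mathcal N)$ by (\ref{mixed}).

For the capillary term, we observe that:
$$
\int hq\cdot\n^\perp\omega=\int\rho\n m\cdot\n^\perp\omega=-\int\omega\,\n^\perp\rho\cdot\n m=-\int\omega\,\n^\perp A\cdot q.
$$
This integral and $\int hq\cdot(\n\sigma\cdot\n)u$ are both $O(\int|q||\n A||\n u|)$. Therefore:
\begin{equation}
\frac12\frac d{dt}\int\rho|\n u|^2+G_1=-\int hq\cdot\n d+O(\mathcal N).
\label{vel}
\end{equation}

We now consider the density. By (\ref{mass}):
$$
\frac12\frac d{dt}\int a^2=\int\n a\cdot\n(u\cdot\n A)+\int\n a\cdot\n(hd).
$$
The first integral equals:
$$
\int\p_ia\,\p_iu_j\,\p_jA-\int a\,\p_iu_j\,\p_i\p_jA+\frac12\int a^2d.
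$$
It is $O(\mathcal N)$ by (\ref{b}), (\ref{na}), (\ref{mixed}) and the bound on $J_3$. In the second integral we write $\n a=q-ka\n\sigma$, and we integrate the second part by parts:
$$
\int\n a\cdot\n(hd)=\int hq\cdot\n d+\int d\,q\cdot\n h+\int hd\,\dv(ka\n\sigma).
$$
Here $|\n h|\leq C|\n A|$, and $h|\dv(ka\n\sigma)|\leq C(|\n A||q|+b^2)$ by (\ref{b}) and (\ref{na}). Hence:
\begin{equation}
\frac12\frac d{dt}\int a^2=\int hq\cdot\n d+O(\mathcal N).
\label{dens}
\end{equation}
The leading terms of (\ref{vel}) and (\ref{dens}) cancel when we add the two identities. \hfill$\Box$

\subsection{Gain of regularity for the density}
The error $\mathcal N$ contains $G_2$, which does not yet appear on the left-hand side. As in the linear theory of \cite{DD}, we recover it from a cross term between the velocity and the density. We set:
$$
\zeta=\frac\theta\kappa,\qquad Z=-\int\zeta u\cdot\n m=\int m\,\dv(\zeta u).
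$$
It is essential that the weight $\zeta$ is placed inside the divergence. The capillary force then produces exactly $G_2$, with no cubic remainder in the density. Such a remainder would have required a small energy.

\begin{lemma}
\label{step2}
We have $|Z|\leq CX$ and $Z'+\frac12G_2\leq CG_1+C\mathcal N$.
\end{lemma}
{\bf Proof:} Set:
$$
\Psi=\sqrt\kappa\,\dv(\zeta u)=\frac{\rho\theta}h\Big(d+\frac{d\log\zeta}{d\sigma}\,u\cdot\n\sigma\Big),
$$
$$
\xi=|\n u|+|u||\n\sigma|,\qquad\Xi=|\n^2u|+|\n\sigma||\n u|+|u|b.
$$
From (\ref{mass}) and (\ref{b}) we deduce:
\begin{equation}
|\p_t\sigma|\leq C\xi,\qquad|\n\p_tA|\leq Ch\,\Xi,\qquad|\Psi|\leq C\frac{\rho\theta}h\xi,\qquad|\n\Psi|\leq C\frac{\rho\theta}h\Xi.
\label{Psi}
\end{equation}
As $Z=\int a\Psi$, (\ref{theta}) and (\ref{L4}) give:
$$
|Z|\leq C\|a\|\big(\|\sqrt\rho\,\n u\|+\|\sqrt\rho\,u\|_4\|\n\sigma\|_4\big)\leq CX.
$$
We now write $Z'=I_1+I_2+I_3$, with:
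$$
I_1=-\int\zeta\,\p_tu\cdot\n m,\qquad I_2=-\int\p_t\zeta\,u\cdot\n m,\qquad I_3=\int\p_tm\,\dv(\zeta u).
$$

We have $\zeta\n m=\rho\theta q/h$ and $\theta/h\leq\sqrt{\theta/\nu}$. Therefore (\ref{mom}) gives:
$$
\begin{aligned}
I_1&=-G_2-\int\frac\theta hq\cdot(\nu\n d+\mu\n^\perp\omega+F)\\
&\leq-G_2+C\sqrt{G_2}\big(\sqrt{G_1}+\sqrt{J_2}\big)\leq-\frac12G_2+CG_1+CS.
\end{aligned}
$$

Since $|\p_t\zeta|\leq C\zeta\xi$, we have:
$$
|I_2|\leq C\sqrt{G_2}\,\Big(\int\frac{\rho^2\theta}{h^2}|u|^2\xi^2\Big)^{1/2}.
$$
By (\ref{theta}) and (\ref{b}), the integrand is bounded by:
$$
C\frac{\rho^2}\mu|u|^2|\n u|^2+C\rho^2\theta|u|^4b\leq C\Big(\frac{\rho^2}\mu|u|^2|\n u|^2+\rho\theta|u|^2b^2+\rho^2\mu|u|^6\Big).
$$
Hence $|I_2|\leq CH\sqrt{J_2+J_4+J_5}\leq C\mathcal N$.

Finally $\p_tm=\sqrt\kappa\,(\D\p_tA+ka\,\p_t\sigma)$, so that by (\ref{Psi}):
$$
I_3=-\int\n\Psi\cdot\n\p_tA+\int ka\,\p_t\sigma\,\Psi\leq C\int\rho\theta\,(\Xi^2+b\,\xi^2).
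$$
Using $\rho\theta\leq\mu$ and $|\n\sigma|^2\leq Cb$, we get $I_3\leq C(G_1+J_1+J_4)\leq CG_1+CS$. \hfill$\Box$

\medskip
We set $Y=X+\eta Z$. For a small fixed $\eta>0$, lemmas \ref{step1} and \ref{step2} give $\frac12X\leq Y\leq2X$ and $Y'+cG\leq C\mathcal N$. By (\ref{young}) we conclude that:
\begin{equation}
Y'+cG\leq C\Lambda^2WY.
\label{main}
\end{equation}

\subsection{Closing the estimate}
Since $\int\rho=1$, the density takes the value $1$ somewhere, and $A$ vanishes at this point. Thus $\|A\|_\infty\leq2\|A-\int A\|_\infty$, and (\ref{BG}) gives:
$$
\|A\|_\infty^2\leq C\log X.
$$
This is the first assertion of proposition \ref{key}. We now use the second part of (H3), which says that $\Lambda\leq C(1+\|A\|_\infty)$. As $Y\geq3$, we obtain:
\begin{equation}
\Lambda^2\leq C\log Y.
\label{Lambda}
\end{equation}
Together with (\ref{main}) and (\ref{diss}), this already excludes blow-up. The smoothing effect and the uniformity in time come from the next lemma.

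\begin{lemma}
\label{super}
We have $X\leq C(1+G)^{5/6}$.
\end{lemma}
{\bf Proof:} By H\"older's inequality and (\ref{W0}) we have:
$$
\|u\|_{3/2}\leq C,\qquad\|\n^2u\|_{3/2}\leq C\sqrt G,\qquad\|\sqrt\rho\,\n u\|\leq C\|\n u\|_3.
$$
Hence (\ref{GN}) gives $\int\rho|\n u|^2\leq CG^{5/6}$.

Let $\phi=\sqrt{\kappa/\kappa(1)}$ and $g=\phi a$. Then $\n g=\phi q$, so that $\|\n g\|_{3/2}\leq C\sqrt G$ and $\|g\|_1\leq C\sqrt X$. Moreover $\|\n A\|_3\leq\|\n A\|^{1/3}\|\n A\|_4^{2/3}\leq CX^{1/6}$. Therefore:
$$
\int\phi a^2=-\int\n g\cdot\n A\leq CG^{1/2}X^{1/6},\qquad\int\frac{a^2}\phi\leq C\|g\|_3^2\leq C(G+X),
$$
where the last step is the Sobolev inequality. By the Cauchy-Schwarz inequality:
$$
\|a\|^2\leq CG^{3/4}X^{1/12}+CG^{1/4}X^{7/12}\leq\frac12X+CG^{9/11}+CG^{3/5}.
$$
Both exponents are smaller than $5/6$. \hfill$\Box$

\medskip
Let $L=\log Y\geq1$. From (\ref{main}), (\ref{Lambda}) and lemma \ref{super} we get:
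$$
L'+ce^{L/5}\leq C_2WL,
$$
with a constant $C_2$ of the same type as $C$. Fix $t_0\geq0$, and for $t_0\leq t\leq t_0+1$, $t<T^*$, set:
$$
\ell(t)=L(t)\exp\Big(-C_2\int_{t_0}^tW\Big).
$$
By (\ref{diss}) we have $\ell\leq L\leq C\ell$, and $\ell'\leq-ce^{\ell/5}$. Thus $\ell$ is nonincreasing and $e^{-\ell(t)/5}\geq c(t-t_0)$. It follows that:
$$
L(t)\leq C\min\Big\{L(t_0),\ \log\Big(2+\frac1{t-t_0}\Big)\Big\}.
$$
We take $t_0=0$ if $t\leq1$. If $t>1$ we take $t_0=t-1$, which gives $L(t)\leq C$. This proves proposition \ref{key}. \hfill$\Box$

\section{Proof of theorem \ref{theo2}}
\label{section6}
In this section the constants may depend on all the coefficients and on the data.

\subsubsection*{1) Approximation and uniform bounds}
As $h\geq C_0^{-1}$, the map $\sigma\mapsto A$ is a diffeomorphism of $\R$ with Lipschitz inverse. We choose smooth functions $A_0^n\to A(\rho_0)$ in $H^1$ and $z^n\to\sqrt{\rho_0}\,u_0$ in $L^2$. We define $\rho_0^n$ by $A(\rho_0^n)=A_0^n$, and we set $u_0^n=z^n/\sqrt{\rho_0^n}$.

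The sequence $\log\rho_0^n$ is bounded in $H^1$ and converges to $\log\rho_0$ in $L^2$. By (\ref{trudinger}), all the positive and negative powers of $\rho_0^n$ are bounded in $L^1$. Hence $f(\rho_0^n)\to f(\rho_0)$ in every $L^p$, $p<\infty$, whenever $f$ is continuous and has polynomial growth at $0$ and $\infty$. In particular the masses converge to a positive limit, and the energies converge to the energy $E_0$ of $(\rho_0,u_0)$.

Let $(\rho^n,u^n)$ be the solutions given by theorem \ref{theo1}. They satisfy (\ref{basic}), (\ref{diss}) and property 1 of that theorem uniformly in $n$.

\subsubsection*{2) Convergence of the sequence}
A subsequence converges, with all its derivatives, on the compact subsets of $(0,\infty)\times\T^2$. The limit $(\rho,u)$ is a smooth solution with positive density. It satisfies property 1, and $E(t)\leq E_0$ for $t>0$. Property 2 follows from theorem \ref{theo1} applied from the time $t=1$, and from the conservation of mass and momentum.

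\subsubsection*{3) The initial data}
Let $\varphi$ be a smooth test function, scalar or vector-valued. In the capillary tensor (\ref{K}) we write $h\D A=\dv(h\n A)-\n h\cdot\n A$, where $|\n h|\leq C|\n A|$. By (\ref{basic}) and (\ref{W0}), the equations give:
$$
\Big|\frac d{dt}\int\rho^n\varphi\Big|+\Big|\frac d{dt}\int\rho^nu^n\cdot\varphi\Big|\leq C_\varphi\big(1+\|\sqrt{\mu(\rho^n)}\,\n u^n\|\big).
$$
By (\ref{diss}), the integral of the right-hand side over $(0,t)$ is $O(t+\sqrt t)$. Letting $n\to\infty$ and then $t\to0$, we find that $(\rho,\rho u)(t)\to(\rho_0,\rho_0u_0)$ in the sense of distributions.

The family $\log\rho(t)$ is bounded in $H^1$, hence relatively compact in $L^2$. As in the first step, $f(\rho(t))\to f(\rho_0)$ in every $L^p$ for all continuous $f$ of polynomial growth. It follows that $\int\Pi(\rho(t))\to\int\Pi(\rho_0)$, that $A(\rho(t))\to A(\rho_0)$ in $L^2$, and that:
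$$
(\sqrt\rho\,u,\n A(\rho))(t)\rightharpoonup(\sqrt{\rho_0}\,u_0,\n A(\rho_0))\quad\mbox{weakly in }L^2.
$$
The inequality $E(t)\leq E_0$ shows that the upper limit of the norms does not exceed the norm of the limit. The convergence is therefore strong. \hfill$\Box$

\section{Proof of the corollaries}
\label{section7}
\subsubsection*{Proof of corollary \ref{cor1}}
Suppose that $T^*<\infty$ and that $\rho\geq\delta$ on $[0,T^*)\times\T^2$ for some $\delta\in(0,1)$. Using a cut-off, we modify the coefficients on $(0,\delta)$ so that $\mu=1$, $\lambda=0$, $\kappa=\rho^{-2}$ and $P=0$ on $(0,\delta/2)$. The conditions $\mu>0$, $\kappa>0$ and $\mu+\lambda\geq0$ are preserved by convex combinations. The new coefficients satisfy (H1)--(H3) on $(0,\infty)$, and $(\rho,u)$ solves the new system. By theorem \ref{theo1} and uniqueness, $\|\sigma\|_{H^2}+\|u\|_{H^1}$ is bounded on $[0,T^*)$. This contradicts proposition \ref{local}. \hfill$\Box$

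\subsubsection*{Proof of corollary \ref{cor2}}
Fix a smooth positive function $\chi$, equal to $1$ on $[\frac12,\infty)$ and to $\rho^{-2}$ near $0$. We replace $\kappa$ by $\kappa\chi(\rho)$, and $P$ by a compactly supported function which agrees with it on $[\frac12,2]$. For $\kappa\geq1$, the new system satisfies (H1)--(H3) with a constant $C_0$ independent of $\kappa$, and $\inf h\geq c\sqrt\kappa$. Its initial energy is bounded independently of $\kappa$.

Its solution is global. By proposition \ref{key} and (\ref{sigmaA}), it satisfies for all $t\geq0$:
$$
\|\log\rho(t)\|_\infty^2\leq\frac C\kappa\log\big(6+2\|\n u_0\|^2+\kappa\|\D\rho_0\|^2\big),
$$
with $C$ independent of $\kappa$. If $C_1$ is large enough, then $\kappa\geq1$ and the right-hand side is at most $(\log2)^2$. The density then stays in $[\frac12,2]$, where the two systems coincide. \hfill$\Box$

\end{document}
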